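\documentclass[12pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}

\title{Optimal Auctions with Queues and Inventory:\\ A Short Proof of the Che--Choi Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In markets such as cloud computing and gig work, buyers and goods arrive at random and are costly to keep waiting. Che and Choi showed that a profit-maximizing seller in such a market serves the highest-value buyer first and admits buyers by thresholds that rise with the queue and fall with the inventory. We give a short proof of their theorem, for both perishable and storable goods. It rests on one inequality: a seller who often has a short queue must often lack a high-value buyer. Integrating this inequality over values bounds the profit of every policy, and the threshold policy meets the bound by inspection. The proof needs neither a Lagrangian nor a formula for the stationary distribution.
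\end{abstract}

\section{Introduction}

The static auction problem of \citet{myerson} can be solved one profile of values at a time. This is no longer possible when buyers and goods arrive over time, as in the queue of \citet{naor}, because the buyers kept today are the competitors of tomorrow.

\citet{cc} solve the dynamic problem. In their model, buyers with private values drawn from $F$ arrive at rate $\lambda$, and identical goods arrive at rate $\mu$. A waiting buyer costs $c$ per unit of time, and a stored good costs $d$. Their main theorem says that a \textbf{threshold policy} is optimal. Goods go to the highest-value buyer, the buyer ranked $k$-th may wait only if his value is at least $\hat v_k$, and a seller holding $\ell$ goods sells only to values of at least $\hat v_{-\ell}$. The thresholds increase strictly in their index.\footnote{By the main theorem we mean Theorems 1 and 2 of their paper together with the storable-goods versions, Theorems $1'$ and $2'$. We refer throughout to the version dated February 2026.}

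Their proof guesses and verifies the solution of an infinite-dimensional linear program. It truncates the program, builds five families of multipliers, and finds the inventory thresholds by an induction that uses the intermediate value theorem several times per inventory level. It then constructs the optimal distributions and removes the truncation. Finally, it checks that the policy generates those distributions and, by a gambler's ruin calculation, the right allocation probabilities.

Our proof starts from an \textbf{idleness inequality}. Suppose goods are perishable, and let $\rho(v)=\lambda[1-F(v)]/\mu$. In any steady state, for every $v$ and $i$,
\[
\Pr\{\text{an arriving good does not go to a value above }v\}
\;\ge\;
\frac{\Pr\{\text{at most $i$ buyers wait}\}}{1+\rho(v)+\dots+\rho(v)^i}.
\]
The left side measures lost revenue. The right side depends on the policy only through the queue length, which also determines the waiting cost. When we integrate over $v$, using the index $i$ between $\hat v_i$ and $\hat v_{i+1}$, the two losses add up to at least a constant.

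This shortens the argument in three ways. First, the bound applies directly to queues of any length, so there is no Lagrangian to assemble and nothing to truncate. Second, its equality conditions can be read off the description of the policy, so we compute neither the stationary distribution nor the allocation probabilities. Third, the bound ties the queue to the inventory through one number, the optimal profit, and all thresholds come from a single scalar fixed point.

Section~\ref{sec:setup} recalls the model. Section~\ref{sec:relaxed} states the upper bound, and Section~\ref{sec:policy} states the main theorem. Earlier work is discussed in Section~\ref{sec:lit}, and Section~\ref{sec:conclusion} closes the paper. The Appendices contain the proofs, which assume no result from \citet{cc}.

\section{Setup}\label{sec:setup}

\paragraph*{Primitives.}
Buyers and goods arrive by independent Poisson processes with rates $\lambda>0$ and $\mu>0$. Each buyer wants one good and privately draws his value, independently, from a distribution $F$ on $[0,1]$ with a continuous density $f>0$.\footnote{Che and Choi assume that $f$ is absolutely continuous. Continuity is enough here, since we use Stieltjes integrals against $J$ and never differentiate it.} The virtual value $J(v):=v-[1-F(v)]/f(v)$ is strictly increasing. Note that $J(0)<0$ and $J(1)=1$, and let $r:=J^{-1}(0)$.

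A buyer's payoff is his value if he is served, less his payment, less $c>0$ times his wait. He does not observe the queue, and he may leave for good at any time. The seller pays $d\in(0,\infty]$ per unit of time for each stored good. If $d=\infty$, nothing can be stored, and all sums over inventory levels below are omitted.

\paragraph*{Seller's Policy.}
The seller commits to a rule for assigning goods, removing buyers, discarding goods, and collecting payments. The rule may be random and may depend on past arrivals and reports. As in \citet{cc}, there is \textbf{no allocation delay}: a good that finds buyers waiting is assigned or discarded at once, and a buyer who finds goods in stock is served or turned away at once. Hence buyers and goods never wait together. The \textbf{state} consists of the reports of the waiting buyers and the number of goods in stock.

\paragraph*{Steady State Analysis.}
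A \textbf{steady state} of a policy is a version of the market, with truthful and obedient buyers, that runs over all $t\in\mathbb R$, has a shift-invariant law, and holds finitely many buyers and goods at each time. For a Markov policy, this is the process run under a stationary distribution.

A buyer who reports $v$ and obeys the seller wins with probability $X(v)$, expects to pay $T(v)$, and expects to wait $W(v)$. Let $U(v):=vX(v)-T(v)-cW(v)$. The policy is \textbf{incentive compatible} if participating, reporting truthfully, and obeying form a Bayes--Nash equilibrium. This requires
\begin{equation}
U(v)\ge0\quad\text{and}\quad U(v)\ge U(v')+(v-v')X(v')\qquad\forall v,v'. \tag{$IC$}\label{IC}
\end{equation}
The \textbf{seller's problem} $[\mathcal P_0]$ is to maximize the profit $\lambda\int_0^1T\,dF-d\,\mathbb E[\text{stock}]$ over incentive-compatible policies and their steady states.

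We use two standard facts about steady states. First, the mean queue length equals $\lambda\int_0^1W\,dF$ \citep{little}. Second, Poisson arrivals that find the system in a given set of states occur at the arrival rate times the stationary probability of that set \citep{wolff}.

\section{Relaxed Program and Upper Bound}\label{sec:relaxed}

\subsection{Feasibility Constraints}

We keep the relaxed program of Che and Choi. Let $N(v)$ be the number of waiting buyers with values strictly above $v$. Besides $X$, a steady state induces the following variables:
\begin{itemize}
\item $p_k(v)$, for $k\ge0$, is the probability that there is no stock and $N(v)=k$;
\item $q_\ell$, for $\ell\ge1$, is the probability that $\ell$ goods are in stock;
\item $y_k(v)$, for $k\ge1$, is the probability that a good arriving when $N(v)=k$ goes to one of those $k$ buyers;
\item $z_\ell(v)$, for $\ell\ge1$, is the probability that a buyer with value $v$ who finds $\ell$ goods is served.
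\end{itemize}
Write
\[
q_0:=p_0(0),\qquad Q:=\sum_{\ell\ge1}q_\ell,\qquad C_i(v):=p_0(v)+\dots+p_i(v).
\]
Then $P_k:=Q+C_{k-1}$ is the CDF of the $k$-th highest value in the queue, where an absent buyer counts as $0$.

The \textbf{relaxed program} $[\mathcal P]$ treats $(p,q,y,z,X)$ as measurable, $[0,1]$-valued choice variables such that $Q+\sum_{k\ge0}p_k(v)=1$ and each $P_k$ is nondecreasing. It maximizes
\[
\Pi:=\lambda\int_0^1JX\,dF-c\sum_{k\ge0}k\,p_k(0)-d\sum_{\ell\ge1}\ell\,q_\ell
\]
subject to the following constraints, for all $v\in[0,1]$ and $k,\ell\ge1$:
\begin{align}
\lambda\int_v^1X\,dF&\le\mu\sum_{k\ge1}y_k(v)p_k(v)+\lambda\sum_{\ell\ge1}q_\ell\int_v^1z_\ell\,dF, \tag{$RF$}\label{RF}\\
y_k(v)p_k(v)&\le\rho(v)\,p_{k-1}(v), \tag{$B_k$}\label{Bk}\\
\lambda q_\ell\int_0^1z_\ell\,dF&\le\mu\,q_{\ell-1}. \tag{$B_{-\ell}$}\label{Bl}
\end{align}
Recall that $\rho(v):=\lambda[1-F(v)]/\mu$.

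\begin{lem}\label{lem:relax}
In a steady state of an incentive-compatible policy, profit equals $\Pi-\lambda U(0)\le\Pi$. Unless $\Pi=-\infty$, the induced variables are feasible for $[\mathcal P]$, and \eqref{RF} binds for every $v$.
\end{lem}

\subsection{Idleness Inequality}

Define
\[
I(v):=p_0(v)+\sum_{k\ge1}[1-y_k(v)]\,p_k(v),
\qquad
G_i(v):=1+\rho(v)+\dots+\rho(v)^i.
\]
Thus $I(v)$ is the probability that an arriving good finds no stock and does not go to a value above $v$.

\begin{lem}\label{lem:idle}
At any feasible point of $[\mathcal P]$, for all $v$ and all $i\ge0$,
\[
I(v)\ge\frac{C_i(0)}{G_i(v)}.
\]
Equality holds if $y_k(v)=1$ for all $k$, \eqref{Bk} binds at $v$ for $1\le k\le i$, and $C_i(v)=C_i(0)$.
\end{lem}

The lemma shows where the thresholds come from. Take $d=\infty$. Virtual surplus is then at most $\mu-\mu\int_r^1I\,dJ$. Cut $[r,1]$ into consecutive bands $i=0,1,\dots$, so that $\mu\int dJ/G_i=c$ over band $i$, until the interval runs out. By Lemma~\ref{lem:idle}, a full band $i$ loses at least $c\,C_i(0)$ of surplus. Position $i+1$ of the queue costs $c\,[1-C_i(0)]$ in waiting. The seller therefore loses at least $c$ on the pair, however often she fills that position.

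\subsection{Thresholds and Upper Bound}

With storage, let $\gamma_\ell\in[0,1]$ be a shadow price for the $\ell$-th stored good, and set $\hat v_{-\ell}:=J^{-1}(\gamma_\ell)$. The bands now start at $\hat v_0:=J^{-1}(\gamma_1)$.\footnote{Our $\hat v_0$ is a second name for $\hat v_{-1}$. Che and Choi use the symbol for our $r$.} Given $\hat v_i$, define $\hat v_{i+1}\in[\hat v_i,1]$ by
\begin{equation}\label{eq:bands}
\mu\int_{\hat v_i}^{\hat v_{i+1}}\frac{dJ}{G_i}
=m_i:=\min\Big\{c,\ \mu\int_{\hat v_i}^1\frac{dJ}{G_i}\Big\}\qquad(i\ge0),
\end{equation}
and let
\begin{equation}\label{eq:R}
R:=\mu-\sum_{i\ge0}m_i.
\end{equation}
Writing $H(\gamma):=\lambda\int_0^1(J-\gamma)^+dF$, we require the shadow prices to satisfy
\begin{equation}\label{eq:prices}
H(\gamma_\ell)+\mu\gamma_{\ell+1}-d\ell\le R,\quad\text{with equality if }\gamma_\ell>0\qquad(\ell\ge1).
\end{equation}

\begin{lem}\label{lem:thresholds}
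Conditions \eqref{eq:bands}--\eqref{eq:prices} have a solution such that, for some integers $K^*,L^*\ge0$, we have $\gamma_\ell>0$ exactly when $\ell\le L^*$, $\hat v_k=1$ for $k>K^*$, and
\[
\hat v_{-L^*}<\dots<\hat v_{-1}=\hat v_0<\hat v_1<\dots<\hat v_{K^*}<1.
\]
If $d=\infty$, then $L^*=0$; in that case $\hat v_1=J^{-1}(c/\mu)$ if $c<\mu$, and $K^*=0$ otherwise.
\end{lem}

Fix any such solution for the rest of the paper.

\begin{thm}\label{thm:bound}
Every feasible point of $[\mathcal P]$ has $\Pi\le R$.
\end{thm}

\section{Optimal Policy}\label{sec:policy}

The threshold policy $\phi^*$ is Markov and has four parts.

\smallskip
\noindent$\bullet$ \textbf{Assignment:} Waiting buyers are ranked from the highest report down, with ties broken by arrival order. An arriving good goes to the buyer ranked first.

\smallskip
\noindent$\bullet$ \textbf{Queue:} A buyer who finds no stock enters the ranking. At all times, the buyer ranked $k$-th is kept if $k\le K^*$ and his report is at least $\hat v_k$, and is removed otherwise.

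\smallskip
\noindent$\bullet$ \textbf{Inventory:} A good that finds no buyer is stored, and any stock beyond $L^*$ is discarded. A buyer who finds $\ell\ge1$ goods is served if and only if his report is at least $\hat v_{-\ell}$.

\smallskip
\noindent$\bullet$ \textbf{Payment:} Let $X^*$ be the steady-state winning probability under these rules. A buyer who reports $v$ pays $vX^*(v)-\int_0^vX^*(s)\,ds$ on arrival, and receives $c$ per unit of time while he waits.

\begin{thm}[Che and Choi]\label{thm:main}
Let $d\in(0,\infty]$. The policy $\phi^*$ has a unique stationary distribution and is incentive compatible. The variables $(p^*,q^*,y^*,z^*,X^*)$ that it induces solve $[\mathcal P]$, and $\phi^*$ solves $[\mathcal P_0]$. Both problems have value $R$. Moreover:
\begin{itemize}
\item $q^*_\ell>0$ exactly when $0\le\ell\le L^*$;
\item for $1\le k\le K^*$, the CDF $P^*_k$ has support $\{0\}\cup[\hat v_k,1]$ and is continuous and strictly increasing on $[\hat v_k,1]$;
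\item $y^*_k(v)=1$, $z^*_\ell(v)=\mathbf 1\{v\ge\hat v_{-\ell}\}$, and \eqref{RF} binds for every $v$.
\end{itemize}
\end{thm}

Together with Lemma~\ref{lem:thresholds}, this gives every assertion of Theorems 1, 2, $1'$, and $2'$ in \citet{cc}.

The proof does not use the form of the stationary marginals, but that form follows from it. For $v\in[\hat v_i,\hat v_{i+1})$ and $0\le k\le i$, the equality case of Lemma~\ref{lem:idle} gives $C^*_k(v)=C^*_i(0)\,G_k(v)/G_i(v)$. Continuity at the thresholds links the constants $C^*_i(0)$ to one another, and the binding constraints \eqref{Bl} give $q^*_\ell=q^*_{\ell-1}/\rho(\hat v_{-\ell})$ for $1\le\ell\le L^*$. Total probability one fixes the scale.

\section{Related Literature}\label{sec:lit}

The model, the relaxed program, the policy, and the theorem are due to \citet{cc}, who build on the steady-state method of \citet{ct}. Lemma~\ref{lem:relax} and the payment rule are theirs, and we prove them again for completeness. The thresholds are also theirs. Condition \eqref{eq:bands} is their recursion for the buyer thresholds. Condition \eqref{eq:prices} is the sum of their conditions for inventory levels $1,\dots,\ell$, a sum they use to show that their induction terminates. Like any valid bound for a linear program, Theorem~\ref{thm:bound} can be rewritten as a dual certificate. What we add is Lemma~\ref{lem:idle}, which yields the bound and its equality case directly, and the scalar construction in Lemma~\ref{lem:thresholds}.

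We know of no earlier proof of the theorem other than theirs. \citet{che} surveys the result and the method. \citet{lc} study a related problem without transfers, and they too verify their mechanism by a gambler's ruin calculation.

Several of our tools come from queueing theory. The number $1/G_i$ is the probability that an M/M/1 queue with capacity $i$ is empty, as in \citet{naor}. Bounding the service of each top group of customers, with equality under a priority rule, is in the spirit of the conservation laws of \citet{cm} and \citet{sy}. Condition \eqref{eq:prices} is the average-reward optimality equation of a birth--death pricing problem \citep{low,as}, and solving such equations recursively from a trial value of the average reward follows \citet{gh}. Building a steady state from the arrivals of the past goes back to \citet{loynes}; the version we use is coupling from the past \citep{pw}.

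\section{Conclusion}\label{sec:conclusion}

The optimality of the threshold policy reduces to one trade-off: a position in the queue costs waiting time when it is occupied and lost sales when it is not. The idleness inequality measures the second cost at every value level, and the thresholds are the points at which the two costs match. As in the original theorem, optimality with storage is among policies with no allocation delay.

\appendix

\section{Proofs for Section \ref{sec:relaxed}}

\subsection{Proof of Lemma \ref{lem:relax}}\label{app:relax}

By \eqref{IC}, $U$ is convex with subgradient $X\in[0,1]$, so $U(v)=U(0)+\int_0^vX(s)\,ds$. Substituting $T=vX-U-cW$ and integrating by parts gives
\[
\lambda\int_0^1T\,dF=\lambda\int_0^1JX\,dF-\lambda U(0)-c\lambda\int_0^1W\,dF.
\]
By Little's law, profit is therefore $\Pi-\lambda U(0)$. Now suppose $\Pi>-\infty$, so that the mean queue length is finite.

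The left side of \eqref{RF} is the rate at which eventual winners with values above $v$ arrive. The right side is the rate at which they are served. Over any time interval, the two counts differ by at most the sum of the queue lengths at its ends, so the rates are equal.

Entries into and exits from the event $\{N(v)\ge k\}$ alternate, so they occur at the same rate. An entry requires a buyer above $v$ to arrive when there is no stock and $N(v)=k-1$. Such arrivals have rate $\mu\rho(v)p_{k-1}(v)$. Every sale to a buyer above $v$ when $N(v)=k$ is an exit, and such sales have rate $\mu y_k(v)p_k(v)$. This proves \eqref{Bk}.

Likewise, an entry into $\{\text{stock}\ge\ell\}$ requires a good to arrive when there are $\ell-1$ goods and no buyers, and every sale from a stock of $\ell$ is an exit. This proves \eqref{Bl}. \qed

\medskip
For later use, note that either balance constraint binds if \emph{every such arrival is an entry and every exit is such a sale}.

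\subsection{Proof of Lemma \ref{lem:idle}}

Fix $v$, drop it from the notation, and put $C_{-1}:=0$. Summing $(B_1),\dots,(B_k)$ gives, for every $k\ge0$,
\[
C_k=\Big(p_0+\sum_{j=1}^k(1-y_j)p_j\Big)+\sum_{j=1}^ky_jp_j\le I+\rho\,C_{k-1}.
\]
By induction, $C_i\le G_iI$. Since $C_i$ is nondecreasing in $v$, we obtain $C_i(0)\le C_i(v)\le G_i(v)I(v)$. Under the stated conditions, every step is an equality. \qed

\subsection{Proof of Lemma \ref{lem:thresholds}}

For a trial value $t\in[0,1]$ of $\gamma_1$, run \eqref{eq:bands} from $\hat v_0=J^{-1}(t)$ and define $R(t)$ by \eqref{eq:R}. Since $G_i\ge1$, we have $\sum_im_i\le\mu(1-t)$, that is,
\[
R(t)\ge\mu t.
\]
The thresholds increase strictly until they reach $1$, and $m_i=c$ whenever $\hat v_{i+1}<1$. Hence $\hat v_k=1$ for all $k>\mu/c$. Each $\hat v_{i+1}$ is continuous in $\hat v_i$, because $v\mapsto\int_0^vdJ/G_i$ is continuous and strictly increasing. So $R(t)$ is continuous.

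If $d=\infty$, take $t=0$ and all $\gamma_\ell=0$. Then \eqref{eq:prices} is vacuous, and \eqref{eq:bands} gives $\mu J(\hat v_1)=\min\{c,\mu\}$, as claimed.

Let $d<\infty$. On $[0,1]$, the function $H$ is continuous and strictly decreasing, with $H(0)\le\lambda$ and $H(1)=0$. Extend its inverse to a continuous function $h:\mathbb R\to[0,1]$ by setting $h=1$ below $0$ and $h=0$ above $H(0)$. Put $\gamma_\ell:=0$ for $\ell>\lambda/d$ and, working downward,
\[
\gamma_\ell:=h(a_\ell),\qquad a_\ell:=R(t)+d\ell-\mu\gamma_{\ell+1}.
\]
This formula also holds for $\ell>\lambda/d$, since $a_\ell>\lambda$ there. The map $t\mapsto\gamma_1$ is continuous from $[0,1]$ to itself. Take $t$ to be a fixed point.

If $\gamma_{\ell+1}\ge\gamma_{\ell+2}$, then $a_\ell<a_{\ell+1}$, and so $\gamma_\ell\ge\gamma_{\ell+1}$. By downward induction, $(\gamma_\ell)$ is nonincreasing and $(a_\ell)$ is strictly increasing. Also, $R(t)\ge\mu\gamma_1\ge\mu\gamma_2$, so $a_1\ge d>0$. It follows that $\gamma_1<1$, hence $\hat v_0<1$, and that
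\[
H(\gamma_\ell)=\min\{a_\ell,H(0)\}\qquad\forall\ell\ge1.
\]
This gives \eqref{eq:prices}. It also shows that the positive $\gamma_\ell$ are distinct, because the $a_\ell$ are. \qed

\subsection{Proof of Theorem \ref{thm:bound}}

We may assume $\Pi>-\infty$, so that every series below converges absolutely. Note that $\sum_{k\ge1}y_kp_k=1-Q-I$, that $\int_r^1dJ=1$, and that $\int_r^1\mathbf 1\{v<s\}\,dJ(v)=J(s)^+$. Integrating \eqref{RF} against $dJ$ over $[r,1]$ therefore gives
\begin{equation}\label{eq:one}
\lambda\int_0^1JX\,dF\le\lambda\int_0^1J^+X\,dF
\le\mu(1-Q)-\mu\int_r^1I\,dJ+\lambda\sum_{\ell\ge1}q_\ell\int_0^1J^+z_\ell\,dF.
\end{equation}
Apply Lemma~\ref{lem:idle} with index $0$ on $[r,\hat v_0)$ and with index $i$ on $[\hat v_i,\hat v_{i+1})$:
\begin{equation}\label{eq:two}
\mu\int_r^1I\,dJ\ge\mu\gamma_1q_0+\sum_{i\ge0}m_iC_i(0)
=\mu\gamma_1q_0+\sum_{k\ge0}p_k(0)\sum_{i\ge k}m_i.
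\end{equation}
The pointwise inequality $J^+z_\ell\le(J-\gamma_\ell)^++\gamma_\ell z_\ell$ and \eqref{Bl} give
\begin{equation}\label{eq:three}
\lambda q_\ell\int_0^1J^+z_\ell\,dF\le q_\ell H(\gamma_\ell)+\mu\gamma_\ell q_{\ell-1}.
\end{equation}
Insert \eqref{eq:two} and \eqref{eq:three} into \eqref{eq:one}, use $1-Q=\sum_kp_k(0)$, and subtract the waiting and storage costs. The two terms $\mu\gamma_1q_0$ cancel, leaving
\begin{equation}\label{eq:four}
\Pi\le\sum_{k\ge0}p_k(0)\Big[\mu-ck-\sum_{i\ge k}m_i\Big]
+\sum_{\ell\ge1}q_\ell\Big[H(\gamma_\ell)+\mu\gamma_{\ell+1}-d\ell\Big].
\end{equation}
By \eqref{eq:R}, the first bracket is $R-\sum_{i<k}(c-m_i)$. It is at most $R$, and equals $R$ for $k\le K^*$. By \eqref{eq:prices}, the second bracket is at most $R$, and equals $R$ for $\ell\le L^*$. The weights sum to one, so $\Pi\le R$. \qed

\section{Proof of Theorem \ref{thm:main}}

\paragraph*{Stationarity.}
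Call a run of $K^*+L^*+1$ goods with no buyer arriving in between a \emph{reset}. Whatever the earlier state, a reset leaves no buyers and $L^*$ goods. On the time axis $\mathbb R$, resets almost surely occur arbitrarily far in the past and in the future. Running $\phi^*$ from the most recent reset therefore defines a steady state. A copy started at time $0$ from any initial distribution, and driven by the same arrivals, agrees with this steady state after the next full reset. Hence the stationary distribution is unique.

\paragraph*{Incentives.}
We first show that $X^*$ is nondecreasing. Fix the state a buyer finds and all later arrivals, and compare two reports $v<v'$. Almost surely, no other buyer has either value. If there is stock and $v$ is served, then so is $v'$. If there is no stock, the rank of a buyer who reports $v$ is, as long as he waits,
\[
1+\#\{\text{buyers above $v$ whom he found or who came later}\}-\#\{\text{goods that came later}\}.
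\]
This is because goods go to the top, and nobody ahead of him is removed unless he is removed too. He wins if and only if this number, which moves in unit steps, reaches $0$ before it enters the upper set $\{k\ge1:k>K^*\text{ or }\hat v_k>v\}$. Reporting $v'$ weakly lowers the number at all times and weakly shrinks the set. So $v'$ wins whenever $v$ does.

The payment rule gives $U(v)=\int_0^vX^*(s)\,ds$. Since $X^*$ is nondecreasing, \eqref{IC} holds, with $U(0)=0$. After any report, the entry payment is sunk and waiting is reimbursed, so a buyer cannot gain by leaving early. Thus $\phi^*$ is incentive compatible. By Lemma~\ref{lem:relax}, its variables are feasible, \eqref{RF} binds, and its profit is $\Pi$.

\paragraph*{Optimality.}
By the definition of $\phi^*$, we have $y^*_k=1$ and $z^*_\ell=\mathbf 1\{J\ge\gamma_\ell\}$; we use these values also when the conditioning event has probability zero. We check that each step in the proof of Theorem~\ref{thm:bound} is an equality.

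In \eqref{eq:one}, \eqref{RF} binds, and $X^*=0$ below $r$ because every threshold is at least $r$.

In \eqref{eq:two}, the index $i$ is used only where $i\le K^*$, $v<\hat v_{i+1}$, and $v\ge\hat v_k$ for $1\le k\le i$. If more than $i$ buyers wait, the top $i+1$ have values of at least $\hat v_{i+1}>v$. Hence $C^*_i(v)=C^*_i(0)$. For $1\le k\le i$, a buyer above $v$ who is among the top $k$ is never removed. So every arrival above $v$ that finds no stock and $N(v)=k-1$ is an entry into $\{N(v)\ge k\}$, and only a sale causes an exit. By the note in Appendix~\ref{app:relax}, \eqref{Bk} binds at $v$. These are the equality conditions of Lemma~\ref{lem:idle}.

In \eqref{eq:three}, both sides vanish for $\ell>L^*$. For $\ell\le L^*$, the pointwise inequality is an equality at $z^*_\ell$. The constraint \eqref{Bl} binds, because the $\ell$-th good is always stored and is never discarded.

Finally, all the weight in \eqref{eq:four} is on $k\le K^*$ and $\ell\le L^*$, where the brackets equal $R$. Hence $\Pi=R$. By Theorem~\ref{thm:bound}, the induced variables solve $[\mathcal P]$. By Lemma~\ref{lem:relax}, $\phi^*$ then solves $[\mathcal P_0]$.

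\paragraph*{Supports.}
Under $\phi^*$, the stock is at most $L^*$, and the $k$-th highest value lies in $\{0\}\cup[\hat v_k,1]$. That value has no atom in $(0,1]$ because $F$ has none, so $P^*_k$ is continuous on $[\hat v_k,1]$.

Let $0\le\ell\le L^*$. With positive probability, the latest arrivals are a reset followed by $L^*-\ell$ buyers above $\hat v_{-1}$. This leaves $\ell$ goods and no buyers, so $q^*_\ell>0$. In particular, $P^*_k(0)>0$.

Let $1\le k\le K^*$ and $\hat v_k\le a<b\le1$. With positive probability, the latest arrivals are a reset followed by $L^*+k$ buyers with values in $(a,b)$. The first $L^*$ of them exhaust the stock, and the other $k$ wait. Hence $P^*_k(b)>P^*_k(a)$. \qed

\end{document}
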